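\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sharp fusion rules for Lorentzian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anari, Liu, Oveis Gharan, Vinzant and Vuong showed that the coefficients of a multi-affine Lorentzian polynomial of degree $d$ satisfy symmetric basis exchange up to a factor $2^{O(d)}$, and conjectured that a factor polynomial in $d$ is enough. We disprove the conjecture and show that the best factor is exactly $d\,2^{d-1}$. More precisely, we prove that all Lorentzian polynomials of degree $d$ are strong representations over the triangular hyperfield $\T_q$ if and only if $q\geq 1+(d-1)/\log_2 d$. We also determine exactly how far a weak $\T_q$-matroid can be from being strong. The proofs rest on a quantitative fusion rule, loosely analogous to the strong fusion axiom of Baker and Zhang.
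\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A nonnegative function $\mu$ on the $d$-element subsets of a finite set satisfies {\bf $A$-approximate exchange} if for all $d$-sets $S,T$ and every $i\in S\setminus T$ there is $j\in T\setminus S$ with
\begin{equation}\label{eq:exchange}
\mu(S)\mu(T)\leq A\cdot\mu(S-i+j)\,\mu(T+i-j).
\end{equation}
For $A=1$ this is the defining axiom of a valuated matroid. In \cite{ALOVV}, Anari, Liu, Oveis Gharan, Vinzant and Vuong prove that one can take $A=2^{O(d)}$ whenever the generating polynomial of $\mu$ is log-concave (equivalently, Lorentzian), and they deduce an optimal mixing time for the down-up walk. They conjecture in \cite[\S4]{ALOVV} that $A=d^{O(1)}$ suffices.

\medskip

The products in \eqref{eq:exchange} are the terms of a Pl\"ucker relation, so the question belongs to Baker and Bowler's theory of matroids over tracts \cite{BB}. Baker, Huh, Kummer and Lorscheid show in \cite[\S3]{BHKL} that Lorentzian polynomials are {\bf weak} representations over the triangular hyperfield $\T_2$, meaning that they satisfy the three-term Pl\"ucker relations. {\bf Strong} representations, which satisfy the relations of every length, behave differently. By \cite[Proposition 8.2 and Corollary 8.3]{BHKL}, there is no $q$ for which all weak $\T_1$-representations are strong $\T_q$-representations.

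\medskip

We find, in every degree, the smallest $q$ for which Lorentzian polynomials are strong $\T_q$-representations, and we solve the same problem for weak representations. It follows that the conjecture is false, and that the optimal constant in \eqref{eq:exchange} is $d\,2^{d-1}$.

\medskip

The strategy of building long relations by fusing shorter ones is also used by Baker and Zhang \cite{BZ}, whose work builds on that of Dress and Wenzel \cite{DW}. Their fusion axiom fails in $\T_q$. We compute the exact cost of one round of fusion, and we construct polynomials which pay this cost in every round.

\subsection{Triangular hyperfields and Pl\"ucker sums}

For $q>0$ and $t_1,\dots,t_s\geq0$, write
\[
[t_1,\dots,t_s]_q:=\big(t_1^{1/q}+\dots+t_s^{1/q}\big)^q .
\]
This bracket is homogeneous of degree one, and it is nondecreasing in $q$ and in each $t_k$.

\begin{df}
The {\bf triangular hyperfield} $\T_q$ (see \cite{Viro,BHKL}) is the multiplicative monoid $\R_{\geq0}$, in which a formal sum $t_0+\dots+t_s$ is declared {\bf null} if each term is at most the bracket $[\,\cdot\,]_q$ of the remaining terms.
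\end{df}

Let $\Delta_n^d$ be the set of vectors in $\N^n$ with coordinate sum $d$, where $d\geq2$. A nonempty subset of $\Delta_n^d$ is {\bf M-convex} if, for any two members $\beta,\beta'$ and any $y$ with $\beta_y>\beta'_y$, there is $z$ with $\beta_z<\beta'_z$ such that $\beta-e_y+e_z$ and $\beta'+e_y-e_z$ are also members. We identify sets with their indicator vectors, so the bases of a matroid form an M-convex set.

\begin{df}
Let $\rho:\Delta_n^d\to\R_{\geq0}$ have M-convex support, and let $1\leq s\leq d$. Choose $\alpha\in\Delta_n^{d-s}$ and indices $i_0,\dots,i_s,j_2,\dots,j_s\in[n]$, with repetitions allowed. Put $I=e_{i_0}+\dots+e_{i_s}$ and $J=e_{j_2}+\dots+e_{j_s}$. The corresponding {\bf Pl\"ucker sum of order $s$} is the formal sum $t_0+\dots+t_s$, where
\[
t_k=\rho(\alpha+I-e_{i_k})\,\rho(\alpha+J+e_{i_k}).
\]
It is {\bf admissible} if $\delta^-\leq\alpha$ and $\alpha+I+J\leq\delta^+$, where $\delta^-$ and $\delta^+$ are the coordinatewise minimum and maximum of the support of $\rho$.
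\end{df}

A Pl\"ucker sum of order $1$ consists of two equal terms, so it is always null.

\begin{df}[\cite{BHKKL}]
The function $\rho$ is a {\bf strong} (resp.\ {\bf weak}) {\bf $\T_q$-representation} of degree $d$ if all of its admissible Pl\"ucker sums (resp.\ those of order $2$) are null in $\T_q$.
\end{df}

No signs appear because $-1=1$ in $\T_q$. When the support is a matroid, these are the strong and weak $\T_q$-matroids of \cite{BB}.

\subsection{Lorentzian polynomials}

Let $f_\rho=\sum_\alpha\rho(\alpha)x^\alpha/\alpha!$. For $\beta\in\Delta_n^{d-2}$, the Hessian of $\partial^\beta f_\rho$ is the matrix
\[
H_\beta(i,j)=\rho(\beta+e_i+e_j).
\]
By \cite[Theorem 2.25]{BH}, a nonzero $f_\rho$ is {\bf Lorentzian} if and only if $\rho$ has M-convex support and every $H_\beta$ has at most one positive eigenvalue. In this case we also call $\rho$ Lorentzian. A multi-affine $f_\rho$ is Lorentzian if and only if it is log-concave on the positive orthant; see \cite[Theorem 2.30]{BH} and \cite[\S2]{ALOVV}.

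\subsection{A fusion rule with loss}

In a {\bf strongly fused} tract, null sums $\alpha+\gamma$ and $\beta-\gamma$ can be merged into a null sum $\alpha+\beta$ whenever the shared part $\gamma$ is empty or not null. Baker and Zhang prove that such tracts are perfect, so that weak matroids over them are strong. Their argument \cite[\S4]{BZ} eliminates an element to obtain shorter relations, applies induction, and fuses the results.

\begin{ex}
In $\T_1$ the formal sums $3+(2+1)$ and $1+(2+1)$ are null, but neither $2+1$ nor $3+1$ is. Thus $\T_1$ is not strongly fused, and taking $q$-th powers shows the same for $\T_q$.
\end{ex}

The shape of our substitute is easiest to see over a field. Suppose that $z_0,\dots,z_s$ are not all equal and that $\sum_k(z_k-z_b)t_k=0$ for every $b$. Fusing two of these relations along their shared part $\sum_kz_kt_k$ gives $\sum_kt_k=0$, a relation with one more term. Over $\T_q$, the differences $z_k-z_b$ are replaced by distances.

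\begin{df}
A symmetric function $\lambda:\{0,\dots,s\}^2\to\R_{\geq0}$ vanishing on the diagonal is {\bf metric} if it satisfies the triangle inequality. It is {\bf Euclidean} if $\lambda(k,l)=|v_k-v_l|^2$ for some points $v_0,\dots,v_s$ of a Euclidean space. In both cases, distinct indices may be at distance zero.
\end{df}

Put
\[
c_1=1,\qquad c_s=\frac{s-1}{\log_2s}\quad(s\geq2),\qquad\text{so that}\qquad s^{c_s}=2^{s-1}.
\]

\begin{prop}[Fusion rule]\label{prop:fusion}
Let $s\geq2$ and $t_0,\dots,t_s\geq0$. Let $\lambda\not\equiv0$ be metric and put $\kappa=0$, or let $\lambda\not\equiv0$ be Euclidean and put $\kappa=1$. If
\begin{equation}\label{eq:hyp}
\lambda(b,0)\,t_0\leq\big[\lambda(b,k)\,t_k:k\neq0,b\big]_{\kappa+c_{s-1}}\qquad\text{for }b=1,\dots,s,
\end{equation}
then $t_0\leq[t_1,\dots,t_s]_{\kappa+c_s}$.
\end{prop}

\subsection{Strong representations and approximate exchange}

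The Euclidean case of the fusion rule leads to our main theorem.

\begin{thm}\label{thm:lorentzian}
Let $d\geq2$ and $q>0$. Every Lorentzian function of degree $d$ is a strong $\T_q$-representation if and only if
\[
q\geq1+\frac{d-1}{\log_2d}.
\]
\end{thm}

The metric case leads to a sharp form of \cite[Proposition 8.2 and Corollary 8.3]{BHKL}.

\begin{thm}\label{thm:weak}
Let $d\geq2$ and $q,q'>0$. Every weak $\T_q$-representation of degree $d$ is a strong $\T_{q'}$-representation if and only if
\[
q'\geq q\cdot\frac{d-1}{\log_2d}.
\]
\end{thm}

In both theorems, the condition is already necessary for functions supported on the uniform matroid $U_{d,2d+1}$.

\begin{cor}\label{cor:exchange}
For $d\geq2$, the smallest $A$ such that every multi-affine Lorentzian polynomial of degree $d$ satisfies $A$-approximate exchange is $d\,2^{d-1}$. In particular, no bound of the form $d^{O(1)}$ holds.
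\end{cor}

\begin{proof}
We may assume that $\mu(S)\mu(T)>0$. Take $\alpha=S\cap T$, $i_0=i$, $\{i_1,\dots,i_s\}=T\setminus S$ and $J=(S\setminus T)-i$. This Pl\"ucker sum is admissible. Its terms are $t_0=\mu(S)\mu(T)$ and $t_k=\mu(S-i+i_k)\mu(T+i-i_k)$ for $k\geq1$. By Theorem~\ref{thm:lorentzian},
\[
t_0\leq[t_1,\dots,t_s]_{1+c_d}\leq d^{1+c_d}\max_{k\geq1}t_k=d\,2^{d-1}\max_{k\geq1}t_k .
\]
Letting $u\to2$ in Proposition~\ref{prop:example} below shows that no smaller constant works.
\end{proof}

\begin{rem}
A sum is null in the tropical hyperfield $\T_0$ exactly when it is null in every $\T_q$. Letting $q\to0$ in Theorem~\ref{thm:weak} therefore recovers the known fact that weak $\T_0$-representations are strong. This is the strongly fused case, in which nothing is lost.
\end{rem}

\subsection{Structure of the paper}

Section~\ref{sec:fusion} establishes the fusion rule and involves no matroids. Section~\ref{sec:strong} applies it to obtain the ``if'' directions of Theorems~\ref{thm:lorentzian} and~\ref{thm:weak}. The examples for the ``only if'' directions are in Section~\ref{sec:sharp}. Section~\ref{sec:comparison} relates our results to earlier inequalities for Lorentzian polynomials.

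\section{The metric and Euclidean fusion rules}\label{sec:fusion}

This section is devoted to Proposition~\ref{prop:fusion}. We will add up the $s$ inequalities \eqref{eq:hyp} with suitable weights and cancel a factor common to both sides. The difficulty is to choose the weights so that the exponent comes out exactly. Throughout, $s\geq2$ and
\[
m=s-1,\qquad a=\frac{\ln2}{\ln s-\ln m},\qquad\varepsilon=\frac{\ln2}{s\ln s-m\ln m}.
\]

\subsection{Two elementary inequalities}

\begin{lemma}\label{lem:calculus}
For all $x,y\in(0,1)$ we have
\begin{align}
\Big(\frac{x}{x+y/m}\Big)^a+\Big(\frac{y}{y+x/m}\Big)^a&\leq1,\label{eq:A}\\
x^\varepsilon(1-y)^{m\varepsilon}+y^\varepsilon(1-x)^{m\varepsilon}&\leq1.\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
For $z\geq0$ write $r=e^z$ and $L(z)=\ln\frac{1+mr}{m+r}$. Then $L(0)=0$ and
\[
L'(z)=\frac{m^2-1}{m^2+1+2m\cosh z}.
\]
Hence $L$ is concave on $[0,\infty)$, and $L(z)/z$ is nonincreasing. We use this as follows.

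\begin{itemize}
\item[$(*)$] Let $F$ be differentiable on $[0,\infty)$ with $F(0)=\lim_{z\to\infty}F(z)=1$. Suppose that $F'(z)$ has the sign of $b_1z-b_2L(z)$, for constants $b_1\in\R$ and $b_2\geq0$. Then $F\leq1$.
\end{itemize}
Indeed, the sign of $F'$ is nondecreasing on $(0,\infty)$, so $F$ is bounded by the larger of its two end values.

\medskip

For \eqref{eq:A}, we may assume by symmetry that $x/y=r\geq1$. The left side is $F=P+Q$, where
\[
P=\Big(\frac{mr}{1+mr}\Big)^a,\qquad Q=\Big(\frac{m}{m+r}\Big)^a .
\]
We have $F(0)=2(m/s)^a=1$, and $F\to1$ as $z\to\infty$. Moreover,
\[
F'=a\Big(\frac{P}{1+mr}-\frac{rQ}{m+r}\Big),\qquad\ln\frac PQ=a(z-L).
\]
Thus $F'$ has the sign of $\ln(P/Q)-z-L=(a-1)z-(a+1)L$, and $(*)$ applies.

\medskip

For \eqref{eq:B}, now let $P$ and $Q$ denote its two terms, regarded as functions on $[0,1]^2$. On the boundary of the square, one term vanishes and the other is at most $1$. At an interior maximum of $P+Q$ we have
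\[
\frac Px=\frac{mQ}{1-x},\qquad\frac Qy=\frac{mP}{1-y}.
\]
Such a point lies on the curve
\[
x=\frac{r}{m+r},\qquad y=\frac1{1+mr}\qquad(r>0),
\]
namely at $r=P/Q$. Replacing $r$ by $1/r$ interchanges $x$ and $y$, so it is enough to bound $F=P+Q$ along the part of the curve where $r=e^z\geq1$. There $F(0)=2s^{-\varepsilon}(m/s)^{m\varepsilon}=1$, and $F\to1$ as $z\to\infty$. Differentiation gives
\[
F'=m\varepsilon\Big(\frac1{m+r}+\frac1{1+mr}\Big)(P-rQ),\qquad\ln\frac PQ=\varepsilon(z+L)+m\varepsilon(z-L).
\]
Thus $F'$ has the sign of $(s\varepsilon-1)z-(m-1)\varepsilon L$, and $(*)$ applies again.
\end{proof}

\subsection{Choosing the weights}

\begin{lemma}\label{lem:split}
Let $x_1,\dots,x_s>0$ have sum $1$. There are positive numbers $\xi_{bk}$ and $\tau_{bk}$, indexed by distinct $b,k\in[s]$, such that
\[
\sum_{k\neq b}\xi_{bk}\leq1,\qquad\tau_{bk}+\tau_{kb}\leq1,\qquad x_k^{c_s}=\tau_{bk}\,\xi_{bk}^{\,c_{s-1}} .
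\]
\end{lemma}

\begin{proof}
We solve the problem for two other pairs of exponents and interpolate. There are two natural ways to share the mass $x_b$ among the other indices, equally or proportionally:
\[
\xi'_{bk}=x_k+\frac{x_b}m,\qquad\xi''_{bk}=\frac{x_k}{1-x_b}.
\]
Both have sum $1$ over $k\neq b$. Put $\tau'_{bk}=(x_k/\xi'_{bk})^a$ and $\tau''_{bk}=x_k^\varepsilon(1-x_b)^{m\varepsilon}$, so that
\[
x_k^{a}=\tau'_{bk}(\xi'_{bk})^{a},\qquad x_k^{s\varepsilon}=\tau''_{bk}(\xi''_{bk})^{m\varepsilon}.
\]
Lemma~\ref{lem:calculus} gives $\tau'_{bk}+\tau'_{kb}\leq1$ and $\tau''_{bk}+\tau''_{kb}\leq1$.

The three points $(a,a)$, $(m\varepsilon,s\varepsilon)$ and $(c_{s-1},c_s)$ lie on the line
\[
\{(u,v):v\ln s-u\ln m=\ln2\},
\]
along which $v/u$ is strictly decreasing for $u>0$. We also have
\begin{equation}\label{eq:ratio}
1\leq c_s/c_{s-1}\leq s/m.
\end{equation}
For $s=2$ this is clear. For $s\geq3$ it holds because $(w-1)/\ln w$ increases and $(1-1/w)/\ln w$ decreases for $w>1$. The third point therefore lies between the other two:
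\[
(c_{s-1},c_s)=(1-\theta)(a,a)+\theta(m\varepsilon,s\varepsilon)\qquad\text{for some }\theta\in[0,1].
\]
Let $\eta=\theta m\varepsilon/c_{s-1}\in[0,1]$, so that $1-\eta=(1-\theta)a/c_{s-1}$. Define
\[
\tau_{bk}=(\tau'_{bk})^{1-\theta}(\tau''_{bk})^\theta,\qquad\xi_{bk}=(\xi'_{bk})^{1-\eta}(\xi''_{bk})^\eta .
\]
The required identity follows by multiplying powers of the two identities above. The two required inequalities follow from the weighted AM--GM inequality.
\end{proof}

\subsection{Fusing the relations}

\begin{proof}[Proof of Proposition~\ref{prop:fusion}]
Increasing $t_1,\dots,t_s$ preserves \eqref{eq:hyp}, and the conclusion passes to limits, so we may assume that these numbers are positive. After rescaling all the $t_k$, we may write $t_k=x_k^{\kappa+c_s}$ for $k\geq1$, with $\sum x_k=1$. We must show that $t_0\leq1$.

Take $\xi$ and $\tau$ from Lemma~\ref{lem:split}, and put $c=c_{s-1}$ and $r_b=\lambda(b,0)$. Since $\lambda\not\equiv0$, some $r_b$ is positive. All sums below run over indices in $[s]$.

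\medskip

{\bf Case 1:} $\lambda$ is Euclidean and $\kappa=1$.

Here $t_k=x_k\tau_{bk}\xi_{bk}^{\,c}$. By \eqref{eq:hyp} and H\"older's inequality,
\[
r_bt_0\leq\Big(\sum_{k\neq b}\big(\lambda(b,k)x_k\tau_{bk}\big)^{\frac1{1+c}}\xi_{bk}^{\frac c{1+c}}\Big)^{1+c}\leq\sum_{k\neq b}\lambda(b,k)\,x_k\tau_{bk}.
\]
Multiply by $x_b$, sum over $b$, and use $\tau_{bk}+\tau_{kb}\leq1$. Translating so that $v_0=0$, we obtain
\[
t_0\sum_bx_br_b\leq\sum_{b<k}x_bx_k|v_b-v_k|^2=\sum_bx_b|v_b|^2-\Big|\sum_bx_bv_b\Big|^2\leq\sum_bx_br_b .
\]
The sum $\sum_bx_br_b$ is positive, so $t_0\leq1$.

\medskip

{\bf Case 2:} $\lambda$ is metric and $\kappa=0$.

Put $p=1/c$ and $y_k=t_k^p$, so that $y_k=\tau_{bk}^{\,p}\xi_{bk}$. By \eqref{eq:hyp} and the triangle inequality,
\[
(r_bt_0)^p\leq\sum_{k\neq b}y_k(r_b+r_k)^p.
\]
Multiplying by $y_br_b$ and summing over $b$ gives
\[
t_0^p\sum_by_br_b^{1+p}\leq\sum_{b<k}y_by_k(r_b+r_k)^{1+p}.
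\]
Since $\tau_{bk}+\tau_{kb}\leq1$, H\"older's inequality yields
\[
(r_b+r_k)^{1+p}\leq r_b^{1+p}\tau_{bk}^{-p}+r_k^{1+p}\tau_{kb}^{-p}.
\]
Therefore
\[
t_0^p\sum_by_br_b^{1+p}\leq\sum_by_br_b^{1+p}\sum_{k\neq b}\xi_{bk}\leq\sum_by_br_b^{1+p},
\]
and again $t_0\leq1$.
\end{proof}

\section{Lorentzian polynomials are strong representations}\label{sec:strong}

We now prove a slightly stronger form of the ``if'' directions, which ignores admissibility and depends only on the order of the sum.

\begin{thm}\label{thm:upper}
Let $\rho$ be a weak $\T_1$-representation (resp.\ a Lorentzian function). Then every Pl\"ucker sum of $\rho$ of order $s$ is null in $\T_{c_s}$ (resp.\ $\T_{1+c_s}$).
\end{thm}

By \eqref{eq:ratio}, the sequence $c_s$ is nondecreasing. Theorem~\ref{thm:upper} therefore gives the ``if'' direction of Theorem~\ref{thm:lorentzian}. Applied to $\rho^{1/q}$, it also gives that of Theorem~\ref{thm:weak}.

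We begin with two routine lemmas.

\begin{lemma}\label{lem:admissible}
If $\rho$ is a weak $\T_1$-representation, then all of its Pl\"ucker sums of order $2$ are null in $\T_1$.
\end{lemma}

\begin{proof}
The three terms are the products $H_\alpha(i,j)H_\alpha(k,l)$ over the three pairings of four indices. If the sum is not admissible, there is a coordinate $y$ with $\alpha_y<\delta_y^-$ or $\alpha_y+\nu>\delta_y^+$, where $\nu$ is the number of the four indices equal to $y$.

If $\nu\geq3$, the three terms are equal. If $\nu=2$, two terms are equal and the third, $H_\alpha(y,y)H_\alpha(k,l)$, vanishes. If $\nu\leq1$, all three terms vanish. The sum is null in each case.
\end{proof}

\begin{lemma}\label{lem:hodge}
Let $H$ be a symmetric matrix with nonnegative entries and at most one positive eigenvalue, viewed as a bilinear form. If $H(y,z)>0$ for some $z$, then $H$ is negative semidefinite on $W=\{u:H(e_y,u)=0\}$.
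\end{lemma}

\begin{proof}
Suppose that $u\in W$ and $H(u,u)>0$, and put $w=e_y+\zeta e_z$ with $\zeta>0$. The Gram determinant of $u$ and $w$ is at least
\[
2\zeta H(y,z)H(u,u)-\zeta^2H(e_z,u)^2,
\]
which is positive for small $\zeta$. Then $H$ is positive definite on a plane, a contradiction.
\end{proof}

The next result supplies the shorter relations to be fused. It plays the part of elimination by wedge products in \cite[\S4]{BZ}. Rescaling a Hessian to obtain a metric or a Euclidean distance matrix is a standard device, which is used extensively in \cite{BHKL}.

\begin{prop}\label{prop:elimination}
Let $\rho$ be a weak $\T_1$-representation (resp.\ a Lorentzian function), and let $t_0+\dots+t_s$ be a Pl\"ucker sum of order $s\geq2$ with $t_0>0$. There is a metric (resp.\ Euclidean) function $\lambda\not\equiv0$ on $\{0,\dots,s\}$ such that, whenever $\lambda(b,0)>0$, the formal sum
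\[
\sum_{k\neq b}\lambda(b,k)\,t_k
\]
is a positive multiple of a Pl\"ucker sum of $\rho$ of order $s-1$.
\end{prop}

\begin{proof}
Put $y=j_s$ and $H=H_{\alpha+J-e_y}$. For $0\leq k,l\leq s$, write
\[
C_k=\rho(\alpha+I-e_{i_k}),\qquad D_k=H(y,i_k),\qquad h_{kl}=H(i_k,i_l).
\]
Then $t_k=C_kD_k$, so $C_0,D_0>0$. For each $b$, the vector $\alpha+e_{i_b}$ and the indices $(i_k)_{k\neq b}$ and $j_2,\dots,j_{s-1}$ define a Pl\"ucker sum of order $s-1$, namely
\begin{equation}\label{eq:short}
\sum_{k\neq b}C_kh_{bk}.
\end{equation}

\medskip

{\bf Claim 1:} $h_{0b}>0$ for some $b\geq1$.

If $y=i_b$ for some $b\geq1$, then $h_{0b}=D_0>0$. Otherwise, consider
\[
\beta=\alpha+J+e_{i_0},\qquad\beta'=\alpha+e_{i_1}+\dots+e_{i_s}.
\]
Both lie in the support, and $\beta_y>\beta'_y$. By M-convexity there is $z$ with $\beta_z<\beta'_z$ and $\rho(\beta-e_y+e_z)>0$. Since $\beta'_z>\alpha_z$, we have $z=i_b$ for some $b\geq1$, and then $h_{0b}>0$.

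\medskip

{\bf Claim 2:} If $D_b=0$, then $D_0h_{bk}=D_kh_{0b}$ for all $k$.

In the weak case, the formal sum $D_0h_{bk}+D_bh_{0k}+D_kh_{0b}$ is null by Lemma~\ref{lem:admissible}. Its middle term vanishes, so the other two are equal.

In the Lorentzian case, $e_{i_b}$ lies in the space $W$ of Lemma~\ref{lem:hodge}. Since $h_{bb}\geq0$, this vector is isotropic for a semidefinite form, so it is $H$-orthogonal to all of $W$. Pairing it with $D_0e_{i_k}-D_ke_{i_0}\in W$ proves the claim.

\medskip

{\bf Case 1:} There is $b$ with $D_b=0$ and $h_{0b}>0$.

Note that $b\neq0$. Let $\lambda(k,l)$ be $1$ if exactly one of $k,l$ equals $b$, and $0$ otherwise. This function is both metric and Euclidean, and $b$ is the only index at positive distance from $0$. By Claim 2, the sum \eqref{eq:short} equals $(h_{0b}/D_0)\sum_{k\neq b}t_k$, as required.

\medskip

{\bf Case 2:} $h_{0b}=0$ whenever $D_b=0$.

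Let $K=\{k:D_k>0\}$. By Claim 2, $h_{kl}=0$ unless $k,l\in K$. For $k,l\in K$ define
\[
\lambda(k,l)=\frac{h_{kl}}{D_kD_l}\quad(k\neq l),\qquad\lambda(k,k)=0.
\]

In the weak case, Lemma~\ref{lem:admissible} gives $D_bh_{kl}\leq D_kh_{bl}+D_lh_{bk}$. Dividing by $D_bD_kD_l$ shows that $\lambda$ is metric on $K$.

In the Lorentzian case, let $(z_k)_{k\in K}$ be real numbers with sum zero. Then $u=\sum_kz_ke_{i_k}/D_k$ lies in $W$, so Lemma~\ref{lem:hodge} gives
\[
\sum_{k,l\in K}z_kz_l\lambda(k,l)=H(u,u)-\sum_{k\in K}\frac{z_k^2h_{kk}}{D_k^2}\leq0 .
\]
Equivalently, the matrix with entries $\frac12\big(\lambda(k,0)+\lambda(l,0)-\lambda(k,l)\big)$ is positive semidefinite. Writing it as the Gram matrix of vectors $v_k$ gives $\lambda(k,l)=|v_k-v_l|^2$, so $\lambda$ is Euclidean on $K$. (This is Schoenberg's criterion \cite{Sch}.)

Extend $\lambda$ to $\{0,\dots,s\}$ by placing every $k\notin K$ at the same point as $0$. By Claim 1, $\lambda\not\equiv0$. If $\lambda(b,0)>0$, then $b\in K$ and
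\[
C_kh_{bk}=D_b\,\lambda(b,k)\,t_k\qquad\text{for all }k\neq b,
\]
both sides being zero when $k\notin K$. Comparing with \eqref{eq:short} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\kappa=0$ in the weak case and $\kappa=1$ in the Lorentzian case. We use induction on $s$, the case $s=1$ being trivial. Let $s\geq2$. Since the indices $i_0,\dots,i_s$ may be permuted, it is enough to prove that $t_0\leq[t_1,\dots,t_s]_{\kappa+c_s}$, and we may assume that $t_0>0$.

Take $\lambda$ from Proposition~\ref{prop:elimination}. If $\lambda(b,0)>0$, then \eqref{eq:hyp} holds for $b$ by the inductive hypothesis. If $\lambda(b,0)=0$, it holds trivially. Proposition~\ref{prop:fusion} now gives the result.
\end{proof}

\section{The exponents are optimal}\label{sec:sharp}

It remains to prove the ``only if'' directions. Case 1 in the proof of Proposition~\ref{prop:fusion} is tight when $t_1=\dots=t_s$ and $v_1,\dots,v_s$ form a regular simplex centered at $v_0$. The loss in that round is the factor
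\[
\frac{|v_b-v_k|^2}{|v_b-v_0|^2}=\frac{2s}{s-1},
\]
and the product of these factors over $s=2,\dots,d$ is $d\,2^{d-1}$. We construct functions which come arbitrarily close to this loss in all rounds at once.

\medskip

Let $E=\{o\}\sqcup Y\sqcup Z$ with $|Y|=|Z|=d$. Given $\phi,\psi:\{0,\dots,d\}\to\R_{>0}$, define
\[
\mu(B)=\phi(|B\cap Y|)\,\psi(|B\cap Z|)
\]
for every $d$-subset $B$ of $E$. The support of $\mu$ is $U_{d,2d+1}$, which is M-convex.

Let $B$ be a $(d-2)$-subset, with $k=|B\cap Y|$ and $l=|B\cap Z|$. The Hessian $H_B$ vanishes on the diagonal and in the rows indexed by $B$. For distinct $e,f\notin B$, we have
\[
H_B(e,f)=\phi(k)\psi(l)\,w_ew_f\,M(e,f).
\]
Here $w_e$ is $1$, $\phi(k+1)/\phi(k)$ or $\psi(l+1)/\psi(l)$ according as $e=o$, $e\in Y$ or $e\in Z$, and
\begin{equation}\label{eq:M}
M(e,f)=\begin{cases}
\phi(k)\phi(k+2)/\phi(k+1)^2&\text{if }e,f\in Y,\\
\psi(l)\psi(l+2)/\psi(l+1)^2&\text{if }e,f\in Z,\\
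1&\text{otherwise.}
\end{cases}
\end{equation}
We set $M(e,e)=0$.

Fix a $(d-1)$-subset $Y'$ of $Y$, and put $S=Y'+o$ and $T=Z$. For every $z\in Z$,
\begin{equation}\label{eq:R}
\frac{\mu(S)\,\mu(T)}{\mu(S-o+z)\,\mu(T+o-z)}=\frac{\psi(0)\,\psi(d)}{\psi(1)\,\psi(d-1)}=:R .
\end{equation}
Thus the admissible Pl\"ucker sum with $\alpha=0$, $i_0=o$, $I=Z+o$ and $J=Y'$ has $t_1=\dots=t_d>0$ and $t_0=Rt_1$. It follows that
\begin{equation}\label{eq:necessary}
\text{if $\mu$ is a strong $\T_q$-representation, then }R\leq d^{\,q}.
\end{equation}

\begin{prop}\label{prop:example}
Let $0<u<2$, and take
\[
\phi(k)=(d-k)!\,(2-u)^{\binom k2},\qquad\psi(l)=(d-l)!\,u^{\binom l2}.
\]
Then $\mu$ is Lorentzian and $R=d\,u^{d-1}$. In particular, $\mu$ fails $A$-approximate exchange for every $A<d\,u^{d-1}$.
\end{prop}

\begin{proof}
The value of $R$ and the last assertion follow from \eqref{eq:R}. We must show that each matrix $M$ has at most one positive eigenvalue.

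The sets $Y_0=Y\setminus B$ and $Z_0=Z\setminus B$ have sizes $d-k\geq2$ and $d-l\geq2$. The first two values in \eqref{eq:M} are
\[
(2-u)\,\frac{|Y_0|}{|Y_0|-1}\qquad\text{and}\qquad u\,\frac{|Z_0|}{|Z_0|-1}.
\]
A nonzero vector with coordinate sum zero which is supported on $Y_0$, or on $Z_0$, is an eigenvector of $M$ with negative eigenvalue. The orthogonal complement of all these vectors is $M$-invariant. It consists of the vectors
\[
v=p_0e_o+p_1\frac{\mathbf 1_{Y_0}}{|Y_0|}+p_2\frac{\mathbf 1_{Z_0}}{|Z_0|},
\]
where $p_0=0$ if $o\in B$. For such a vector,
\begin{align*}
M(v,v)&=2p_0p_1+2p_0p_2+2p_1p_2+(2-u)p_1^2+up_2^2\\
&=(p_1+p_2)\big(2p_0+(2-u)p_1+up_2\big).
\end{align*}
A product of two real linear forms has at most one positive eigenvalue.
\end{proof}

Any fixed $u\in(1,2)$ already gives an exponential counterexample to the conjecture of \cite{ALOVV}.

\begin{proof}[End of the proof of Theorem~\ref{thm:lorentzian}]
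Suppose that every Lorentzian function of degree $d$ is a strong $\T_q$-representation. By Proposition~\ref{prop:example} and \eqref{eq:necessary}, we have $d\,u^{d-1}\leq d^{\,q}$ for all $u\in(0,2)$. Letting $u\to2$ gives $q\geq1+c_d$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:weak}]
Take $\phi=1$ and $\psi(l)=2^{q\binom l2}$. Then $M(e,f)=2^q$ for distinct $e,f\in Z$, and all other off-diagonal entries of $M$ are $1$.

An admissible Pl\"ucker sum of order $2$ is given by a $(d-2)$-set $B$ and four distinct elements outside $B$. If exactly two of them lie in $Z$, its terms are proportional to $2^q,1,1$. Otherwise its three terms are equal. Hence $\mu$ is a weak $\T_q$-representation.

Here $R=2^{q(d-1)}$. If $\mu$ is a strong $\T_{q'}$-representation, then \eqref{eq:necessary} gives $q'\geq qc_d$.
\end{proof}

\section{Comparison with the work of Anari et al.\ and Hu--Xiao}\label{sec:comparison}

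For $d=2$, Theorem~\ref{thm:lorentzian} gives the exponent $2$ of \cite[\S3]{BHKL}, and Corollary~\ref{cor:exchange} gives the constant $4$ of \cite[\S4]{ALOVV}. For real stable polynomials, the constant $d^2$ suffices in \eqref{eq:exchange} by \cite[\S4]{ALOVV}. Corollary~\ref{cor:exchange} shows that the gap between the stable and Lorentzian cases is exponential.

\medskip

The upper bound in Corollary~\ref{cor:exchange} can also be extracted from the reverse Khovanskii--Teissier inequality of Hu and Xiao \cite[Theorem A]{HX}. For a Lorentzian polynomial $g$ of degree $s$, a vector $\beta\in\Delta_n^{s-1}$ and a point $w\geq0$, their inequality states that
\[
g(w)\,\partial_i\partial^\beta g(w)\leq\frac{2^{s-1}}s\,\partial_ig(w)\,\partial^\beta g(w).
\]
In the notation of the proof of Corollary~\ref{cor:exchange}, take $g=\partial^{S\cap T}f_\mu$ and $\beta=J$, and optimize over points $w$ with support $T\setminus S$. The result is
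\[
t_0\leq\frac{2^{s-1}}s\,[t_1,\dots,t_s]_2,
\]
which implies $t_0\leq s\,2^{s-1}\max_{k\geq1}t_k$.

For $s\geq3$, this bound does not show that the sum is null in any $\T_q$. When $t_2,\dots,t_s$ are negligible compared with $t_1$, it allows $t_0$ to be about $2^{s-1}t_1/s$, whereas nullity forces $t_0$ to be close to $t_1$. The fusion rule provides one inequality which is sharp both in this regime and when $t_1=\dots=t_s$.

\medskip

Finally, the functions in Proposition~\ref{prop:example} are polarizations of ternary forms whose normalized coefficients are products of pairwise weights. Lee, Oh and Seo \cite{LOS} showed that such products are Lorentzian whenever the matrix of weights is, and our direct verification is in the same spirit. Optimal constants for monomial ratios of coefficients of Lorentzian polynomials, including ternary ones, are studied in \cite{BRS,CGLWW}. The inequalities of Theorem~\ref{thm:upper} are not of monomial type.

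\end{document}
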